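\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Cob}{{\mathcal C}ob}
\newcommand{\Alg}{{\mathcal A}lg}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\m}{{\sf m}}
\newcommand{\id}{{\rm id}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\ep}{\hfill\rule{2.5mm}{2.5mm}\medskip}
\newcommand{\head}[1]{\medskip\begin{center}{\large\sc #1}\end{center}}

\begin{document}

\begin{center}
{\Large\bf Descending Tangles and the Generators of\\[1mm] 3-dimensional Cobordisms}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract:}
We give a short proof of Kerler's theorem that the braided category $\Alg$,
freely generated by a Hopf algebra with an integral and a non-degenerate ribbon
element, maps onto the category $\Cob$ of 2-framed cobordisms between surfaces
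with one boundary circle. A descending tangle in a handlebody is determined by a
list of words in a free group, and this turns the Hopf algebra axioms into
identities between words. Up to framing, every other tangle is a descending one
composed with a row of identical clasps. Surjectivity then follows from the
existence of surgery presentations. We use neither Kirby's theorem nor a tangle
presentation of $\Cob$, and we need no generators for mapping class groups or
tangle categories.}

\medskip

\begin{center}
{\large\sc Contents}
\smallskip

\parbox[t]{11cm}{
1. Introduction\dotfill\pageref{S1}

2. The category $\Cob$\dotfill\pageref{S2}

3. The category $\B$ of bottom tangles\dotfill\pageref{S3}

4. The category $\Alg$\dotfill\pageref{S4}

5. Construction of the functor\dotfill\pageref{S5}

6. From cobordisms to words\dotfill\pageref{S6}}
\end{center}

\head{1. Introduction}\label{S1}

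Crane and Yetter \cite{CY}, and independently Kerler, found that the punctured
torus is a Hopf algebra in the braided category of 3-dimensional cobordisms.
Kerler went on to show that this Hopf algebra, with its ribbon element and
integral, accounts for all cobordisms \cite[Theorem 1]{Ker03}.

\begin{theorem}[Kerler]\label{thm-main}
For the categories described in Sections 2 and 4 there is a braided tensor functor
$$\G:\;\Alg\;\longrightarrow\;\Cob$$
which is bijective on objects and surjective on every set of morphisms.
\end{theorem}

The original proof starts from the presentation of $\Cob$ by tangles modulo Kirby
moves \cite{Ker99} and checks each axiom in that calculus. Surjectivity is deduced
from Heegaard splittings and a finite set of Dehn twists generating the mapping
class groups. Bobtcheva and Piergallini \cite{BP} later completed the list of
relations, and a more direct proof of their stronger result is given in
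\cite{BBDP}. There a preimage of a Kirby tangle is found by doubling each component
with a trivialized copy and translating the diagram piece by piece. A third approach
comes from Habiro's bottom tangles. Their generators are determined in
\cite[Sections 4--5]{Hab}, and the consequence for tangles in handlebodies is stated
in \cite[Section 14.4]{Hab}. Brugui\`eres and Virelizier \cite{BV} prove a closely
related generation theorem for string links.

In this note we prove both parts of Theorem~\ref{thm-main} from one elementary fact:
arcs of steadily decreasing height cannot be knotted or linked. Such a tangle in a
handlebody is a list $[w_1,\ldots,w_q]$ of elements of a free group, and the product,
coproduct and antipode are
$$\m=[x_1x_2],\qquad \Delta=[x,x],\qquad \Gamma=[x^{-1}].$$
Each Hopf algebra axiom becomes a one-line calculation with words. The generation
theorems above are replaced by a single step, in which we punch a hole on either side
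of each unwanted crossing and twist the neck between the holes. This gives
surjectivity in the following explicit form. Here $\mu$ is the integral, $V$ is
multiplication by the ribbon element, $\theta$ is a clasp, and $Z$ shifts the
signature.

\begin{theorem}\label{thm-form}
Every morphism $\Sigma_p\to\Sigma_q$ of $\Cob$ can be written as
$$Z^s\otimes\Bigl((\id_q\otimes\mu^{\otimes k})\circ
(V^{a_1}\otimes\cdots\otimes V^{a_{q+k}})\circ[w_1,\ldots,w_{q+k}]\circ
(\theta^{\otimes r}\otimes\id_p)\Bigr)$$
with $k,r\geq0$, integers $s,a_i$, and elements $w_i$ of the free group of rank $2r+p$.
\end{theorem}

The only substantial result we quote is the theorem of Lickorish and Wallace on
surgery presentations of closed 3-manifolds. None of the lemmas of \cite{Ker03} is
used. We do not discuss the additional relations that make $\G$ injective.

Several ingredients are borrowed. The category $\B$, its functor to cobordisms and the
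tangles representing the Hopf algebra are Habiro's \cite{Hab}, see also \cite{HM}, and
his is the closest earlier work. The view of $\Delta$ as stacking in layers is familiar
from skein theory, see for example \cite{MV}. Descending diagrams, and crossing changes
by twists along discs \cite{Rol}, are classical, and a variant of the former is central
to \cite{BBDP}. The order of the factors in Lemma~\ref{lm-words} is the usual one for
Hopf algebra expressions. What is new, to our knowledge, is the verification of the
axioms by Lemma~\ref{lm-rules} and the factorization in Lemma~\ref{lm-factor}.

\head{2. The category $\Cob$}\label{S2}

\paragraph{2.1 Relative cobordisms:}
Let $P_n$ be a rectangle in the page with $n$ holes along its horizontal midline, and
let $H_n=P_n\times[0,1]\subset S^3$. We call the last coordinate the {\em height}.
The words over and under refer to the height, while top and bottom refer to the page.
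The {\em base} of the handlebody $H_n$ is the square lying over the bottom edge of $P_n$.
The rest of $\partial H_n$ is a surface $\Sigma_n$ of genus $n$ with one boundary circle.

The objects of $\Cob_0$ are the $\Sigma_n$, usually denoted just by $n$. A morphism
$M:p\to q$ is a compact connected oriented 3-manifold whose boundary is identified with
$-\Sigma_p\cup(S^1\times[0,1])\cup\Sigma_q$, taken up to homeomorphisms respecting the
identification. Composition is gluing, and the tensor product places cobordisms side
by side. The braiding $c:2\to2$ is the mapping cylinder of the homeomorphism that moves
one handle past the other without rotating either.

\paragraph{2.2 The signature extension:}
As in \cite{Ker99,Ker03}, the 2-framing of a cobordism is recorded by the signature
of a bounding 4-manifold. Note that $M\cup_{\Sigma_q}H_q$ has the same boundary as $H_p$.
A morphism of $\Cob$ is a pair $(M,W)$, where $W$ is an oriented 4-dimensional cobordism
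rel boundary from $H_p$ to $M\cup H_q$, of which only the signature is retained.
(Attaching a 4-ball along $H_p\subset S^3$ gives a manifold bounding the standard
closure of $M$, as in \cite{Ker99}.) The composite of $(M,W)$ followed by $(M',W')$
carries $W\cup\bigl((M\times[0,1])\cup W'\bigr)$. Tensor products carry the boundary
connected sum, and identities and braidings carry the product cobordism.

Let $Z:0\to0$ be the identity cobordism with signature one. The morphisms of $\Cob$
with a given underlying $M$ form a single free orbit under tensoring with the powers
of $Z$.

\paragraph{2.3 Surgery:}
The theorem of Lickorish \cite{Lic} and Wallace \cite{Wal} says that every closed
connected oriented 3-manifold is obtained from $S^3$ by surgery on a framed link.
We recall how the well-known relative form follows.

\begin{lemma}\label{lm-surg}
Let $N$ be a compact connected oriented 3-manifold whose oriented boundary is
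identified with $\partial H_p$. Then $N$ is obtained, rel boundary, by surgery on a
framed link in $H_p$.
\end{lemma}

\pf Surgeries can be reversed, and by general position successive surgeries can be
combined into one. Let $H'$ be the handlebody complementary to $H_p$ in $S^3$.
Some surgery turns $N\cup H'$ into $S^3$, and we can push its link off $H'$, which is a
thickened graph. The resulting embedding of $H'$ in $S^3$ differs from the standard one
by isotopies, crossing changes of handles, and full twists of handles. A crossing change
or a twist is effected by a $\pm1$-surgery on a small unknot around the two strands or
the one strand concerned. All these surgeries take place outside $H'$, so they turn $N$
into $H_p$. \ep

\head{3. The category $\B$ of bottom tangles}\label{S3}

\paragraph{3.1 Tangles as embeddings:}
Following \cite{Hab}, a {\em bottom tangle} $T:p\to q$ is an isotopy class of $q$ disjoint
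framed arcs in $H_p$. Their $2q$ {\em feet} lie on the base and are numbered from left
to right, and the $i$-th arc runs from foot $2i-1$ to foot $2i$. The heights of the feet
are immaterial. We draw diagrams in $P_p$ with the blackboard framing. The framing of an
arc is then determined by its writhe, which we call its {\em framing number}.

Let $x_i$ be the simple arc that goes up from the bottom edge, clockwise around the
$i$-th hole, and down again. The $x_i$ freely generate the fundamental group $F_p$ of
$P_p$, based at the bottom edge. For $p=1$ we write $x=x_1$, and $e$ is the trivial word.

A regular neighborhood of the union of $T$ and the base is a copy of $H_q$. So $T$ is the
same thing as an isotopy class of embeddings $H_q\hookrightarrow H_p$ fixing the base,
the arcs being the images of $x_1,\ldots,x_q$. For $S:q\to r$ define $S\circ T$, or $ST$,
as the image of $S$ under this embedding. With juxtaposition as tensor product this
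gives a tensor category $\B$.

The exterior of the embedded $H_q$ is a cobordism $M:p\to q$ with $M\cup H_q=H_p$, and we
equip it with the product $W$. The exterior of a composite of embeddings is the union of
their exteriors, so we have a tensor functor $\B\to\Cob$. We denote a tangle and its image
by the same letter. The braiding $c$ is the image of the tangle in which the two legs of
$x_2$ cross the two legs of $x_1$ to arrive at the feet 1 and 2. We choose the direction
of the height so that $x_2$ passes over $x_1$.

We write $\sigma_iT$ for the diagram $T$ with a crossing of the strands $i$ and $i+1$
attached at the bottom, the overpass running from top right to bottom left. For parallel
strands this crossing is positive.

\paragraph{3.2 Descending tangles:}
Traverse the arcs of a diagram in their order. Call a crossing {\em bad} if it is first
reached on the underpass, and call the diagram {\em descending} if it has no bad crossing.

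\begin{lemma}\label{lm-desc}
A tangle with a descending diagram is determined by the classes of its arcs in $F_p$
and their framing numbers.
\end{lemma}

\pf Parametrize the arcs by consecutive disjoint subintervals of $[0,1]$, and let
$\gamma(t)\in P_p$ be their projection. Since the diagram is descending, the tangle is
represented by $t\mapsto(\gamma(t),1-t)$. This map is an embedding for any $\gamma$
whatsoever. Hence every homotopy of $\gamma$ rel endpoints lifts to an isotopy. \ep

For $w_1,\ldots,w_q\in F_p$ let $[w_1,\ldots,w_q]:p\to q$ be the descending tangle with
these classes and with framing numbers zero. Thus $\id_p=[x_1,\ldots,x_p]$ and
$c=[x_2,x_1]$. The tensor product concatenates two lists and shifts the indices in the
second. Bold letters will stand for lists, possibly empty. Composition is not always
substitution of words, but it is in the following cases.

\begin{lemma}\label{lm-rules}\
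\begin{enumerate}
\item[(a)] If $[{\bf u}]$ has a diagram without crossings, then
$[{\bf w}]\circ[{\bf u}]$ is obtained by substituting $u_i$ for $x_i$ in $\bf w$.
\item[(b)] For all words $u,w$ we have $[x_1x_2]\circ[u,w]=[uw]$ and $[\ ]\circ[u]=[\ ]$.
\item[(c)] If $f\circ[{\bf u}]=[{\bf u}']$ in $\B$, then
$(\id\otimes f\otimes\id)\circ[{\bf a},{\bf u},{\bf b}]=[{\bf a},{\bf u}',{\bf b}]$.
\end{enumerate}
\end{lemma}

\pf (a) The embedding $[{\bf u}]$ is the product of $[0,1]$ with an orientation
preserving embedding of planar surfaces. It therefore preserves descending diagrams and
their writhes.

(b) Composition with $[x_1x_2]$ joins the end of the first arc to the start of the second.
The result is descending and has class $uw$. Its writhe is the signed number of crossings
between the two arcs. As the first arc is always the overpass, this is the intersection
number of two closed curves in the plane, which is zero. Composition with $[\ ]$ erases
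the arc.

(c) The tangles $[{\bf a}]$, $[{\bf u}]$, $[{\bf b}]$ occupy three disjoint ranges of height.
The composition replaces the middle one by $f\circ[{\bf u}]$ within its own range. \ep

\head{4. The category $\Alg$}\label{S4}

We restate the definition of \cite[Sections 4.1--4.2]{Ker03} in formulas. Some of the
relations listed are redundant, which does no harm since we verify all of them.

\paragraph{4.1 Generators:}
As a braided tensor category $\Alg$ is generated by one object $A$. Writing $n$ for
$A^{\otimes n}$, the generating morphisms besides the braiding $c^{\pm1}$ are
$$\m:2\to1,\qquad\Delta:1\to2,\qquad\Gamma^{\pm1}:1\to1,\qquad
\eta,\,v^{\pm1}:0\to1,\qquad\epsilon,\,\mu:1\to0.$$
Put $V^{\pm1}=\m(v^{\pm1}\otimes\id)$ and $\omega=(V^{-1}\otimes V^{-1})\Delta v:0\to2$.

\paragraph{4.2 Relations:}
\begin{enumerate}
\item[(A1)] $(A,\m,\eta,\Delta,\epsilon,\Gamma)$ is a braided Hopf algebra, and
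$\Gamma^{-1}$ is inverse to $\Gamma$.
\item[(A2)] The ribbon element satisfies $\m(v\otimes\id)=\m(\id\otimes v)$,
$\m(v\otimes v^{-1})=\eta$, $\Gamma v=v$, and $\epsilon v=\id_0$.
\item[(A3)] $\omega$ is a Hopf pairing:
$(\id\otimes\Delta)\omega=(\m\otimes\id_2)(\id\otimes\omega\otimes\id)\omega$.
\item[(A4)] $\omega$ is non-degenerate: if $(f\otimes\id)\omega=(g\otimes\id)\omega$,
then $f=g$.
\item[(A5)] $\mu$ is an integral: $(\mu\otimes\id)\Delta=\eta\mu=(\id\otimes\mu)\Delta$
and $\mu\Gamma=\mu$.
\item[(A6)] Normalization: $\mu v\otimes\mu v^{-1}=\id_0$, and
$(\mu V^j\otimes\mu V^k)\omega=\id_0$ whenever $jk=0$.
\end{enumerate}
Any morphisms of $\Cob$ with these properties define a braided tensor functor
$\Alg\to\Cob$.

\head{5. Construction of the functor}\label{S5}

\paragraph{5.1 Images of the generators:}
We send $A$ to $\Sigma_1$ and set
$$\m=[x_1x_2],\qquad\eta=[e],\qquad\Delta=[x,x],\qquad\epsilon=[\ ],\qquad
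\Gamma=[x^{-1}].$$
Up to framing $\Gamma$ is the diagram $\sigma_1x$. So it has an inverse in $\B$, namely
$\sigma_1^{-1}x$ with the opposite framing correction. Let $v^{\pm1}$ be the trivial arc
with framing number $\mp1$.

The only generator that is not a tangle is $\mu:1\to0$. It is $H_1$ surgered along its
0-framed core, with $W$ the trace of the surgery. The {\em closure} of an arc is the framed
knot obtained by joining its two feet. The definition of composition in $\Cob$ gives the
following description, for any bottom tangle $T:p\to q+k$.
\begin{enumerate}
\item[$(*)$] The cobordism $(\id_q\otimes\mu^{\otimes k})T$ is the exterior of the first
$q$ arcs in $H_p$ surgered along the closures of the last $k$ arcs, and $W$ is the trace
of this surgery.
\end{enumerate}
The same holds with the factors $\mu$ in other positions.

\paragraph{5.2 The Hopf algebra and ribbon relations:}
Lemma~\ref{lm-rules} gives all of (A1):
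\begin{align*}
\m(\m\otimes\id)&=[x_1x_2x_3]=\m(\id\otimes\m),\\
\m(\eta\otimes\id)&=[x]=\m(\id\otimes\eta),\\
(\Delta\otimes\id)\Delta&=[x,x,x]=(\id\otimes\Delta)\Delta,\\
(\epsilon\otimes\id)\Delta&=[x]=(\id\otimes\epsilon)\Delta,\\
(\m\otimes\m)(\id\otimes c\otimes\id)(\Delta\otimes\Delta)
 &=(\m\otimes\m)[x_1,x_2,x_1,x_2]=[x_1x_2,x_1x_2]=\Delta\m,\\
\m(\Gamma\otimes\id)\Delta&=\m[x^{-1},x]=[e]=\eta\epsilon,\\
\m(\id\otimes\Gamma)\Delta&=\m[x,x^{-1}]=[e]=\eta\epsilon,
\end{align*}
as well as $\Delta\eta=[e,e]=\eta\otimes\eta$,
$\epsilon\m=[\ ]=\epsilon\otimes\epsilon$ and $\epsilon\eta=\id_0$.
Part (a) applies to $\Delta\m$, $\Delta\eta$ and $\eta\epsilon$ because $\m$, $\eta$ and
$\epsilon$ have no crossings. The other steps are instances of (b) and (c).

Both $\m(v\otimes\id)$ and $\m(\id\otimes v)$ are the arc $x$ with framing number $-1$.
Thus composition with $V$ lowers the framing number of an arc by one, and $V^{-1}$ raises it.
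Since $\Gamma\eta=\eta$ by (a), and a kink slides along its arc, the rest of (A2) follows.

\paragraph{5.3 The pairing:}
The tangle $\Delta=[x,x]$ can be drawn as two nested copies of $x$ followed by
$\sigma_2\sigma_1$, which carries the legs of the inner copy over the left leg of the outer
one. So composition with $\Delta$ doubles an arc along its framing and attaches
$\sigma_2\sigma_1$.

\begin{lemma}\label{lm-clasp}
The pairing is the clasp $\omega=\sigma_2^2(\eta\otimes\eta)$, and it satisfies (A3).
\end{lemma}

\pf Let $C$ be the diagram of two nested caps. Pulling the inner cap out under the left leg
of the outer one gives $\sigma_2^{-1}\sigma_1^{-1}C=\eta\otimes\eta$. The double of a negative
kink is $\sigma_1^{-2}$ with a negative kink on each strand, and $V^{-1}\otimes V^{-1}$ removes
these two kinks. Hence
$$\omega=\sigma_2\sigma_1\,\sigma_1^{-2}C=\sigma_2^2\,\sigma_2^{-1}\sigma_1^{-1}C
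=\sigma_2^2(\eta\otimes\eta).$$
Doubling the second arc turns $\sigma_2^2$ into $\sigma_2\sigma_3^2\sigma_2$. The braid relation
gives $\sigma_3\sigma_2\sigma_3^2=\sigma_2^2\sigma_3\sigma_2$, so that
$$(\id\otimes\Delta)\omega=\sigma_4\sigma_3\,\sigma_2\sigma_3^2\sigma_2(\eta\otimes C)
=\sigma_2^2\,\sigma_4\sigma_3\,\sigma_2^2(\eta\otimes C)
=\sigma_2^2\,(\id\otimes\eta\otimes\id)\omega.$$
In the last step the inner cap of $C$, at the positions 4 and 5, is slid down past the upper
$\sigma_2^2$ and then over the third strand. On the other hand, straightening a zigzag shows
that $(\m\otimes\id)(\id\otimes\omega)=\sigma_2^2(\id\otimes\eta)$. So the right side of (A3)
is also $\sigma_2^2(\id\otimes\eta\otimes\id)\omega$. \ep

\begin{lemma}\label{lm-nondeg}
For all $k,n\geq0$ the map $f\mapsto(f\otimes\id)(\id_k\otimes\omega)$ is a bijection
$\Cob(k+1,n)\to\Cob(k,n+1)$. In particular (A4) holds.
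\end{lemma}

\pf Draw the clasp so that the left leg of the second arc is straight and the first arc
loops once around it. Slide the fourth foot along $\partial H_0$, by way of the right side,
to the top. The second arc is now a straight segment. Its exterior is a solid torus, and the
first arc is the core of this torus, joined to the boundary as $x$ is in $H_1$. The exterior
of $\omega$ is therefore homeomorphic to that of $\id_1$. In other words, it is a product
$\Sigma_1\times[0,1]$ in which $\Sigma_1\times0$ is the first outgoing punctured torus.

Our map thus glues a collar to the last incoming punctured torus of $f$. This leaves the
3-manifold as it is, and changes its boundary identification by a homeomorphism that does
not depend on $f$. So the map is bijective for $\Cob_0$. It commutes with tensoring by $Z$,
and hence is bijective for $\Cob$. \ep

The stronger form of non-degeneracy follows too. Surjectivity provides
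$\bar\omega:2\to0$ with $(\bar\omega\otimes\id)(\id\otimes\omega)=\id$. Then
$f=(\id\otimes\bar\omega)(\omega\otimes\id)$ satisfies $(f\otimes\id)\omega=\omega$, and so
$f=\id$.

\paragraph{5.4 The integral:}
By $(*)$, the cobordism $(\mu\otimes\id)[x,x]$ is the exterior of the arc $x$ after surgery
on a 0-framed core $K$ that lies at a different height. This arc is the band sum of the
trivial arc with a parallel of $K$, and the parallel bounds a disc in the surgered manifold.
Sliding across the disc is an isotopy between the two arcs. It respects their framings, as $K$
is 0-framed and unlinked from the trivial arc, and it does not affect $W$. Hence
$$(\mu\otimes\id)\Delta=(\mu\otimes\id)[x,e]=\eta\mu.$$
The same argument applies to $(\id\otimes\mu)\Delta$. The closures of $[x]$ and $[x^{-1}]$ are
the same unoriented framed knot, so $\mu\Gamma=\mu$. This proves (A5).

Surgery on a $\pm1$-framed unknot in a ball gives the ball again, with a trace of signature
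$\pm1$. Therefore
\begin{equation}\label{eq-Z}
\{\mu v,\;\mu v^{-1}\}=\{Z,\;Z^{-1}\}.
\end{equation}
By Lemma~\ref{lm-clasp}, $(\mu V^j\otimes\mu V^k)\omega$ is surgery on a Hopf link. If $jk=0$,
one component is a 0-framed meridian of the other, and the surgery again returns the ball.
The linking matrix has size two and determinant $-1$, so its signature is zero. This proves (A6).

\begin{cor}
The assignments of Section 5.1 define a braided tensor functor $\G:\Alg\to\Cob$ with
$\G(A^{\otimes n})=\Sigma_n$.
\end{cor}

\head{6. From cobordisms to words}\label{S6}

\paragraph{6.1 Spelling a descending tangle:}
We first build a list of words from its letters.

\begin{lemma}\label{lm-words}
Every $[w_1,\ldots,w_q]:p\to q$ lies in the image of $\G$.
\end{lemma}

\pf The tangles $[x_i]$, and $[x_i,x_j]$ for $i<j$, have no crossings. By
Lemma~\ref{lm-rules}(a) we get
$$\Delta[x_i]=[x_i,x_i],\qquad\Gamma[x_i]=[x_i^{-1}],\qquad
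c\,[x_i,x_j]=[x_j,x_i]\quad(i<j).$$
By (c) these operations, and those of (b), can be carried out anywhere in a list.
Start from $\id_p=[x_1,\ldots,x_p]$. With $\Delta$ and $\epsilon$ make one copy of $x_i$ for each
occurrence of $x_i^{\pm1}$ in the words. With $c$ bring the copies into their order of occurrence.
This is sorting in reverse, so it needs only exchanges with $i<j$. With $\Gamma$ invert the
appropriate letters. Finally multiply the letters of each word with $\m$, and insert $\eta$ for
each empty word. \ep

\paragraph{6.2 Removing the bad crossings:}
Let $\theta=(V^{-1}\otimes V^{-1})\omega$. By Lemma~\ref{lm-clasp} this is the clasp
$\sigma_2^2(\eta\otimes\eta)$ with both framing numbers equal to one.

\begin{lemma}\label{lm-factor}
If $T:p\to q$ has a diagram with $r$ bad crossings, then there are integers $a_i$ and words
$w_i\in F_{2r+p}$ such that
$$T=(V^{a_1}\otimes\cdots\otimes V^{a_q})\circ[w_1,\ldots,w_q]\circ
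(\theta^{\otimes r}\otimes\id_p).$$
\end{lemma}

\pf By an isotopy of the surface $P_p$, drag the bad crossings into a row to the left of the
holes, just above the midline. Rotate each of them so that, ignoring orientations, it looks
like the braid generator $\sigma$, with its two lower ends crossing the midline. Punch a small
hole in the midline on either side of each such pair of ends. Now $T$ lies in a smaller
handlebody, with inclusion $\iota:H_{2r+p}\hookrightarrow H_p$.

The segment between two partner holes, multiplied by $[0,1]$, is a properly embedded disc in
$H_{2r+p}$. Let $\tau$ be the homeomorphism of $H_{2r+p}$ that performs a full twist along each of
these $r$ discs. We take the direction that inserts $\sigma^2$ into two strands passing through
the disc, and so adds one to the framing of each.

The $j$-th disc meets the standard arcs only in the right leg of $x_{2j-1}$ and the left leg of
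$x_{2j}$. After twisting and filling in the new holes these two arcs form a copy of $\theta$.
Hence the embedding $\iota\tau$ is the morphism $\theta^{\otimes r}\otimes\id_p$ of $\B$. For
$T'=\tau^{-1}(T)$ the definition of composition gives
$$T=T'\circ(\theta^{\otimes r}\otimes\id_p).$$
The $j$-th disc meets $T$ only in the two ends of the $j$-th bad crossing. Apart from framings,
$\tau^{-1}$ therefore replaces each bad crossing $\sigma$ by $\sigma^{-2}\sigma=\sigma^{-1}$ and
changes nothing else. So $T'$ is descending, and Lemma~\ref{lm-desc} puts it in the required
form. \ep

\paragraph{6.3 Proof of Theorems \ref{thm-main} and \ref{thm-form}:}
Let $(M,W):p\to q$ be a morphism of $\Cob$. By Lemma~\ref{lm-surg}, $M\cup H_q$ is obtained by
surgery on a framed link $L\subset H_p$, with $k$ components, say. The handlebody $H_q$ is a
neighborhood of the base and $q$ arcs, so it can be isotoped off the surgery solid tori. It then
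gives a bottom tangle in $H_p$ disjoint from $L$. Pull a finger from each component of $L$ to
the base, to the right of the existing feet, and cut it open there. We obtain a bottom tangle
$T:p\to q+k$ whose last $k$ arcs close up to $L$.

By $(*)$ the cobordism underlying $(\id_q\otimes\mu^{\otimes k})T$ is $M$. Thus
$$(M,W)=Z^s\otimes\bigl((\id_q\otimes\mu^{\otimes k})T\bigr)$$
for some integer $s$, and Lemma~\ref{lm-factor} yields Theorem~\ref{thm-form}. In that formula
$\mu$, $V^{\pm1}$ and $\theta$ lie in the image of $\G$ by definition, $Z^{\pm1}$ by (\ref{eq-Z}),
and the list of words by Lemma~\ref{lm-words}. Hence $\G$ is surjective, which completes the
proof of Theorem~\ref{thm-main}. \ep

\end{document}
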